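\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\VR}{{\rm V}_{\rm R}}
\newcommand{\VC}{{\rm V}_{\rm C}}
\newcommand{\Hull}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{que}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Renormalized Volume for Schottky groups]{A short proof of the extremal length bounds on Renormalized Volume for Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vargas Pallete bounded the renormalized volume of a Schottky manifold of genus $g$ in terms of the extremal lengths of $g-1$ compressible curves that cut its conformal boundary into pieces of genus one. We give a short proof of his theorem, with somewhat better constants. We span the curves by geodesic cones, estimate the area of the cones directly from the definition of the Thurston metric, and bound the volume of the convex core with the divergence theorem.
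\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A convex co-compact hyperbolic $3$-manifold has infinite volume, but a regularization coming from the AdS/CFT correspondence assigns to it a finite \emph{renormalized volume} $\VR$. Maldacena asked how $\VR$ compares among different manifolds with the same conformal boundary, and in particular whether Schottky fillings have smaller renormalized volume than Fuchsian ones. Vargas Pallete \cite{VP} gave a partial answer by bounding $\VR$ in terms of extremal lengths of compressible curves. Later partial answers, under different hypotheses, are due to Brock and Vargas Pallete \cite{BVP} for classical Schottky groups, and to Cremaschi, Giovannini and Schlenker \cite{CGS} for surfaces with sufficiently short geodesics. The purpose of this article is to simplify the proof of the theorem of \cite{VP}.

We keep the outline of \cite{VP}: compare $\VR$ with the volume $\VC$ of the convex core by Schlenker's inequality, bound $\VC$ by the length of the curves in the Thurston metric, and optimize a quadratic polynomial. The work lies in the middle step. In \cite{VP} the curves are projected to the boundary of the core, their total curvature is estimated on nearby $C^{1,1}$ surfaces by following the bending lamination, and spanning disks are built by polygonal approximation. The solution of the isoperimetric problem in $\HH$ is then applied to longer and longer chains of fundamental domains. Here we leave the curves at infinity and cone each one to a point. The area of a cone is a one-line integral, and a vector field of divergence $2$ converts area into volume. No curvature has to be estimated, and the curves and cones we use need not be embedded or disjoint.

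Section \ref{sec:background} recalls the definitions and states the theorem. Section \ref{sec:prel} contains the facts that we quote about the convex core, together with two computations in the upper half-space. The proof is in Section \ref{sec:bounds}.

\section{Background}\label{sec:background}

Throughout, $M=\HH/G$ is a \emph{Schottky manifold} of genus $g\geq2$, that is, a convex co-compact hyperbolic structure on the interior of a handlebody of genus $g$. The group $G$ is free and its nontrivial elements are loxodromic. Its limit set $\Lambda\subset\overline{\mathbb C}$ is a Cantor set, and $\Omega=\overline{\mathbb C}\setminus\Lambda$ is connected. The action of $G$ on $\HH\cup\Omega$ is free and properly discontinuous, and the quotient is the compact handlebody. Its boundary $\Sigma=\Omega/G$ is the \emph{conformal boundary} of $M$. A simple closed curve in $\Sigma$ is \emph{compressible} if it is null-homotopic in the handlebody. Its lifts to $\Omega$ are then Jordan curves.

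The hyperbolic metric of $\Sigma$ determines convex submanifolds $N_r\subset M$, for $r$ large, whose boundaries are equidistant and whose induced metrics, multiplied by $4e^{-2r}$, converge to it. The \emph{renormalized volume} is
\[
\VR(M)={\rm vol}(N_r)-\frac12\int_{\partial N_r}H\,da+\pi r\chi(\Sigma),
\]
where $H$ is the average of the principal curvatures. It does not depend on $r$ (see \cite{KS,Sch}). With this normalization Fuchsian manifolds have $\VR=0$, so Maldacena's question takes the following form.

\begin{que}\label{que:neg}
Is every closed Riemann surface of genus $g\geq 2$ the conformal boundary of a Schottky manifold with $\VR<0$?
\end{que}

\begin{defi}\label{defi:EL}
For a closed curve $\gamma$ and a conformal metric $\rho$ on $\Sigma$, let $\ell_\rho(\gamma)$ be the infimum of the $\rho$-lengths of curves freely homotopic to $\gamma$, and let $A(\rho)$ be the area of $\rho$. The \emph{extremal length} of $\gamma$ is
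\[
EL(\gamma)=\sup_\rho\frac{\ell_\rho(\gamma)^2}{A(\rho)},
\]
the supremum being over Borel conformal metrics of finite positive area.
\end{defi}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a closed Riemann surface of genus $g\geq2$. Let $\Gamma=\{\gamma_1,\dots,\gamma_{g-1}\}$ be disjoint simple closed curves such that all components of $\Sigma\setminus\Gamma$ have genus $1$, and put $L=\sum_i\sqrt{EL(\gamma_i)}$. If $M$ is a Schottky manifold with conformal boundary $\Sigma$ in which every $\gamma_i$ is compressible, then
\begin{equation}\label{eq:main1}
\VR(M)\leq \tfrac14L^2+2\pi(g-1).
\end{equation}
If in addition $L^2\leq2\pi(g-1)$, then
\begin{equation}\label{eq:main2}
\VR(M)<\pi(g-1)\left(3-\frac{\pi(g-1)}{L^2}\right).
\end{equation}
In particular, $\VR(M)\leq L^2+\pi(g-1)$ for every value of $L$, and $\VR(M)<0$ whenever $L^2\leq\pi(g-1)/3$.
\end{theorem}

\begin{remark}
The main theorem of \cite{VP} (Theorem 2.1 there) consists of the last sentence together with the non-strict form of \eqref{eq:main2} in the range $L^2\leq\pi(g-1)$. A manifold $M$ as in the statement always exists: add to $\Gamma$ a nonseparating curve in each component of $\Sigma\setminus\Gamma$, and take the Schottky uniformization that compresses all these curves. So Question \ref{que:neg} has a positive answer when $L^2\leq\pi(g-1)/3$. This threshold is the same as in \cite{VP}.
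\end{remark}

\section{Preliminary results}\label{sec:prel}

Let $\Hull\subset\HH$ be the convex hull of $\Lambda$. The \emph{convex core} $C=\Hull/G$ is compact, and we write $\VC(M)$ for its volume. Areas of surfaces in $\HH$ or $M$ are denoted by $|\cdot|$. If $C$ has interior, then $\partial C$ is intrinsically a hyperbolic surface of genus $g$ (Thurston, see \cite{EM}), so
\begin{equation}\label{eq:bdry}
|\partial C|=4\pi(g-1).
\end{equation}

We write conformal metrics as line elements. The \emph{Thurston metric} on $\Omega$ is
\[
\tau(z)=\inf_B\rho_B(z),
\]
where $B$ runs over the round disks with $z\in B\subset\Omega$, and $\rho_B$ is the metric of curvature $-1$ on $B$. It is positive and continuous \cite{KP}, and it descends to $\Sigma$.

As in \cite{VP}, the only property of $\VR$ that we need is the following general comparison. It was proved by Schlenker for quasi-Fuchsian manifolds and extended by Bridgeman and Canary to all convex co-compact ones.

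\begin{theorem}[{\cite[Theorem 1.1]{Sch}, \cite{BC}; see also \cite[Section 3.2]{BBB}}]\label{thm:VRVC}
\[
\VR(M)\leq\VC(M)-\tfrac14\bigl(A(\tau)-4\pi(g-1)\bigr).
\]
\end{theorem}

In these references the term in parentheses appears as the length of the bending lamination. The two quantities are equal \cite[Section 2.3]{BBB}, and laminations play no further role here.

For $o\in\HH$ let $\sigma_o$ be the \emph{visual metric} on $\overline{\mathbb C}$, which is the round metric of the unit sphere in the ball model centered at $o$. If $o=(x,t)$ in the upper half-space $\mathbb C\times(0,\infty)$, then
\[
\sigma_o=\frac{2t\,|dz|}{t^2+|z-x|^2}.
\]
The next lemma is a form of the well-known description of $\tau$ by horoballs tangent to $\Hull$ (compare \cite[Section 2.5]{BBB}).

\begin{lem}\label{lem:visual}
Let $o\in\Hull$ and $z\in\Omega$. If the point at distance $R\geq0$ from $o$ on the ray from $o$ to $z$ lies in $\Hull$, then $e^R\sigma_o(z)\leq\tau(z)$.
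\end{lem}

\begin{proof}
Move $z$ to $\infty$, and let $w$ be the reciprocal of the standard coordinate. If $o$ has height $t$, then $\sigma_o=2t|dw|$ at $w=0$. A round disk $B$ with $\infty\in B\subset\Omega$ is the exterior of a circle of some radius $r$, and $\rho_B=2r|dw|$ at $w=0$. The hull $\Hull$ lies below the hemisphere over this circle. The ray is vertical, so the given point has height $te^R$, and therefore $te^R\leq r$. Now take the infimum over $B$.
\end{proof}

Finally, for $p\in\overline{\mathbb C}$ let $X_p$ be the unit vector field on $\HH$ that points away from $p$ along the geodesics issuing from $p$. An isometry $f$ carries $X_p$ to $X_{f(p)}$. For $p=\infty$ we have $X_p=-t\,\partial_t$, and the volume density is $t^{-3}$. Hence, for every $p$,
\begin{equation}\label{eq:div}
\operatorname{div}X_p=t^3\,\partial_t(-t^{-2})=2.
\end{equation}
Integrating such an identity is the standard way to obtain a linear isoperimetric inequality in negative curvature (compare \cite{Yau}).

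\section{Bounds on $\VR$}\label{sec:bounds}

We prove Theorem \ref{thm:main} in four steps. Take the curves of $\Gamma$ to be smooth, and set
\[
a=\pi(g-1),\qquad \ell_i=\ell_\tau(\gamma_i),\qquad \ell=\ell_1+\dots+\ell_{g-1}.
\]

\medskip
\noindent\textbf{\emph{Step 1. Coning off the curves}}

Fix $\epsilon>0$ and a lift $c_i\subset\Omega$ of each $\gamma_i$. The \emph{cone} from $o\in\HH$ over a curve in $\Omega$ is the union of the geodesic rays from $o$ to the points of the curve.

\begin{lem}\label{lem:cone}
We have $\ell_i>2\pi$. Moreover, $c_i$ is homotopic in $\Omega$ to a closed curve $\beta_i$ such that some cone $D_i$ over $\beta_i$ is a finite union of totally geodesic sectors and satisfies
\[
|D_i\cap\Hull|\leq\tfrac12(\ell_i-2\pi)+\epsilon.
\]
\end{lem}

\begin{proof}
Lift a $\tau$-shortest curve in the class of $\gamma_i$ to a closed curve $\alpha$ homotopic to $c_i$ in $\Omega$. Both sides of $c_i$ contain limit points. Otherwise $\gamma_i$ would bound a disk in $\Sigma$, and some component of $\Sigma\setminus\Gamma$ would have genus $0$. Choose a limit point on each side and move the two points to $0$ and $\infty$, so that $\alpha$ winds once around $0$. Since $\Lambda$ has no isolated points, we can choose them so that $\alpha$ is not a circle centered at $0$.

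The vertical axis over $0$ lies in $\Hull$. Lemma \ref{lem:visual} with $o=(0,|z|)$ and $R=0$ gives $\tau\geq|dz|/|z|$, so $\ell_i\geq\int_\alpha|dz|/|z|>2\pi$.

The curve $\alpha$ meets the negative real axis at a point $z_-$ and the positive real axis at a point $z_+$. The geodesic from $z_-$ to $z_+$ crosses the vertical axis at a point $o\in\Hull$, and $z_\pm$ are antipodal for $\sigma=\sigma_o$. Inscribe in $\alpha$ a polygon $\beta_i$ whose sides are great circle arcs for $\sigma$ and whose vertices include $z_\pm$. If the polygon is fine enough, it is homotopic to $\alpha$ in $\Omega$ and $\int_{\beta_i}\tau\leq\ell_i+2\epsilon$. As it passes through two antipodal points, $\int_{\beta_i}\sigma\geq2\pi$.

Let $D_i$ be the cone from $o$ over $\beta_i$. By convexity, the ray from $o$ to $z\in\beta_i$ meets $\Hull$ in an initial segment, of length $R(z)$ say. Using polar coordinates at $o$ and then Lemma \ref{lem:visual},
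\[
|D_i\cap\Hull|\leq\int_{\beta_i}(\cosh R-1)\,\sigma
\leq\frac12\int_{\beta_i}(e^R-1)\,\sigma
\leq\frac12\int_{\beta_i}(\tau-\sigma)
\leq\frac12(\ell_i-2\pi)+\epsilon.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{\emph{Step 2. The complement of the cones}}

Let $Y\subset\HH$ be the union of all $G$-translates of $D_1,\dots,D_{g-1}$. Each $D_i\cup\beta_i$ is compact in $\HH\cup\Omega$, so the translates are locally finite and $Y$ is closed. Disjoint embedded compressing disks would cut $M$ into solid tori. The following lemma says that the cones do just as well, although they may cross. The idea of cutting a hyperbolic $3$-manifold along a singular $2$-complex and bounding the volume of the pieces by its area appears in Cooper's note \cite{Coo}.

\begin{lem}\label{lem:fix}
The stabilizer $G_U$ of a component $U$ of $\HH\setminus Y$ fixes a point of $\overline{\mathbb C}$.
\end{lem}

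\begin{proof}
We first check that no lift $c$ of a curve of $\Gamma$ separates the two fixed points of a nontrivial $f\in G_U$. Join a point $y\in U$ to $f(y)$ by a path in $U$. The translates of this path under the powers of $f$ form a path $\delta$ in $U$ running from one fixed point to the other. If $c$ separated these points, it would have linking number $\pm1$ with the loop in $S^3$ formed by $\delta$ and its reflection in the sphere at infinity. But $c$ contracts in the complement of this loop: move it within $\Omega$ to a translate of some $\beta_i$, and then contract along the cone.

Let $T$ be the graph whose edges are the lifts of the curves of $\Gamma$ and whose vertices are the regions into which they cut $\Omega$. It is a tree, because $\Omega$ is connected and every Jordan curve separates it. The group $G$ acts on $T$. Edge stabilizers are finite, hence trivial, so a nontrivial element fixes at most one vertex. A vertex stabilizer is the image in $G$ of the fundamental group of a component of $\Sigma\setminus\Gamma$. This component is a torus with holes, and its boundary curves are trivial in $G$. So vertex stabilizers are quotients of $\mathbb Z^2$, and in particular abelian.

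Suppose that some $f\in G_U$ fixes no vertex. Then $f$ translates along a line in $T$ \cite[I.6.4]{Ser}. If $c$ is an edge of this line, then $f$ maps one of the two closed disks bounded by $c$ into itself, and $f^{-1}$ maps the other into itself. Thus $c$ separates the fixed points of $f$, which we have excluded.

So every element of $G_U$ fixes a vertex. Two automorphisms of a tree have a common fixed vertex as soon as each of them and their product fix a vertex \cite[I.6.5]{Ser}. Hence all nontrivial elements of $G_U$ fix the same vertex, and $G_U$ is abelian. It is therefore either trivial or fixes the attracting point of any of its nontrivial elements.
\end{proof}

\medskip
\noindent\textbf{\emph{Step 3. The volume of the convex core}}

We claim that
\begin{equation}\label{eq:VC}
\VC(M)\leq a+\tfrac12\ell .
\end{equation}
We may assume that $C$ has interior, since otherwise $\VC(M)=0$.

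By Lemma \ref{lem:fix} we can assign a point $p(U)\in\overline{\mathbb C}$ to each component $U$ of $\HH\setminus Y$ in a $G$-equivariant way: choose a point fixed by $G_U$ for one $U$ in each orbit, and translate it. Put $X=X_{p(U)}$ on $U$. This is a $G$-invariant unit vector field on $\HH\setminus Y$, and it has divergence $2$ by \eqref{eq:div}.

The part of $\Hull$ in a Dirichlet polyhedron for $G$ is compact and convex. Slice it along the planes of the finitely many sectors of $Y$ that meet it. This divides $C$ into finitely many convex cells, and on the interior of each cell $X$ coincides with a single field $X_p$. Apply the divergence theorem to each cell and add the results. The outward flux per unit area is at most $1$ on $\partial C$. Along the faces interior to $C$, the contributions from the two sides cancel away from $Y/G$, and they add up to at most $2$ on $Y/G$. By \eqref{eq:bdry} and Lemma \ref{lem:cone},
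\[
2\VC(M)\leq|\partial C|+2\sum_{i=1}^{g-1}|D_i\cap\Hull|
\leq4a+(\ell-2a)+2(g-1)\epsilon .
\]
As $\epsilon$ was arbitrary, \eqref{eq:VC} follows.

\medskip
\noindent\textbf{\emph{Step 4. Extremal length}}

Definition \ref{defi:EL} gives $\ell_i\leq\sqrt{EL(\gamma_i)A(\tau)}$, and summing over $i$ gives $A(\tau)\geq\ell^2/L^2$. Inserting this and \eqref{eq:VC} into Theorem \ref{thm:VRVC}, we obtain
\begin{equation}\label{eq:P}
\VR(M)\leq P(\ell),\qquad\text{where}\quad P(x)=2a+\frac x2-\frac{x^2}{4L^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maximum of $P$ is $P(L^2)=2a+L^2/4$, so \eqref{eq:P} implies \eqref{eq:main1}. If $L^2\leq2a$, then $P$ is strictly decreasing on $[2a,\infty)$. Since $\ell>2a$ by Lemma \ref{lem:cone}, we get
\[
\VR(M)<P(2a)=3a-\frac{a^2}{L^2},
\]
which is \eqref{eq:main2}. In particular $\VR(M)<0$ when $L^2\leq a/3$.

It remains to deduce $\VR(M)\leq L^2+a$. For $L^2\geq2a$ this follows from \eqref{eq:main1}. For $L^2\leq2a$ it follows from \eqref{eq:main2}, because $L^2+a^2/L^2\geq2a$.
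\end{proof}

\begin{remark}
The estimate corresponding to \eqref{eq:VC} in \cite{VP} is $\VC(M)\leq\ell$. Since $\ell>2a$, inequality \eqref{eq:VC} is stronger, and this accounts for the better constants in Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
Steps 1--3 apply equally to any $k$ disjoint, essential, compressible simple closed curves whose complementary components have genus at most $1$, for instance a compressible pants decomposition. They give
\[
\VC(M)\leq2\pi(g-1)+\frac12\sum_{i=1}^k(\ell_i-2\pi).
\]
\end{remark}

\end{document}
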